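\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DSR}{\textsc{TS-DSR}\xspace}
\newcommand{\WO}{\textsf{W[1]}}

\title{Tight thresholds for sliding dominating sets\\ on minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \DSR asks whether one dominating set of $k$ \emph{tokens} can be turned into another by sliding one token at a time along an edge, so that the tokens always dominate the graph. We show that \DSR, parameterized by $k$, is fixed-parameter tractable on $K_7$-minor-free graphs, and hence on graphs of treewidth at most $5$, and that it is \WO-hard on graphs of treewidth at most $6$. We also find the exact thresholds for excluded biclique minors, excluded biclique subgraphs, and degeneracy. This answers, for cliques and for bicliques with one large side, a question of Bousquet, Deschamps, Mary, Mouawad, and Pierron on the limit of tractability in $H$-minor-free graphs.
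\end{abstract}

\section{Introduction}

Place $k$ \emph{tokens} on a graph so that every vertex carries a token or is adjacent to one. A token may \emph{slide} to a neighboring vertex, occupied or not, if the tokens still dominate the graph afterwards. The problem \DSR (dominating set reconfiguration under token sliding) asks whether a sequence of slides leads from one given placement to another. Together with its analogue for independent sets, it is one of the basic problems in the parameterized study of reconfiguration~\cite{survey}.

On general graphs, \DSR parameterized by $k$ is \textsf{XL}-complete~\cite{BGS}. If tokens may jump instead of slide, then the problem is fixed-parameter tractable as soon as some biclique is excluded as a subgraph~\cite{sparse}. Bousquet, Deschamps, Mary, Mouawad, and Pierron~\cite{tape} discovered that sliding is much harder: \DSR is \textsf{XL}-complete on $7$-degenerate graphs of treewidth at most $12$. They also proved that it is fixed-parameter tractable on $K_{3,d}$-free graphs and on $K_{4,d}$-minor-free graphs, which covers treewidth at most $3$ and $K_5$-minor-free graphs. They asked where the limit between tractability and intractability lies for $H$-minor-free graphs.

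Let the \emph{fan} $F_d$ consist of a path on $d$ vertices and five further vertices, each adjacent to the whole path. Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
For every fixed $d$, \DSR parameterized by $k$ is fixed-parameter tractable on $F_d$-minor-free graphs.
\end{theorem}

\begin{theorem}\label{thm:hard}
\DSR parameterized by $k$ is \WO-hard
\begin{enumerate}
\item[(a)] on $5$-degenerate graphs of treewidth at most $6$, and
\item[(b)] on graphs with no $K_{6,15}$ minor and no $K_{5,8}$ subgraph.
\end{enumerate}
\end{theorem}

Our algorithm classifies vertices as in the kernel of Cranston, M\"uhlenthaler, and Peyrille~\cite{CMP} for \textsc{Token Jumping} on surfaces, which builds on~\cite{IKO}. They sort vertices by their number of neighbors in a small set $X$. The excluded structure limits the vertices with many such neighbors. The remaining classes may be large, but they serve only as a buffer for tokens, much like the black holes of~\cite{galactic}, and so they can be made small. For a suitable set $X$ we consider the partition
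\[
\mathcal{C}_{\le 2},\qquad \mathcal{C}_3,\qquad \mathcal{C}_{\ge 4}
\]
of the other vertices by their number of neighbors in $X$. A token on $\mathcal{C}_{\le2}$ is responsible for at most one vertex of $X$, and it can travel through that vertex. So $\mathcal{C}_{\le2}$ is a buffer (\cref{lem:loose}). On $\mathcal{C}_3$, a token cannot change its responsibility without becoming just as mobile (\cref{lem:duty}). Our main contribution is to show that a set with only four neighbors in $X$ can also be made small (\cref{thm:equivalence}): a token may need help from the others many times while it crosses such a set, but the others can provide this help by moving back and forth. Finally, if $F_d$ is excluded, then a decomposition of bounded width and height breaks the graph into sets of this kind (\cref{lem:decomposition}).

The hardness proof of~\cite{tape} views tokens as heads that move in step along \emph{tapes}, and we take over this idea. Our tapes have only five neighbors each, which is the least that \cref{thm:main} allows, and a single token on a $5$-clique keeps all of them in step.

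The tools for \cref{thm:main} also give algorithms for two classes that are not minor-closed.

\begin{theorem}\label{thm:subgraph}
\DSR parameterized by $k$ is fixed-parameter tractable on $K_{4,d}$-free graphs, for every fixed $d$, and on $4$-degenerate graphs.
\end{theorem}

The fan $F_d$ contains $K_{5,d}$, and $F_6$ has a $K_7$ minor (contract a matching between four of the five added vertices and the first four vertices of the path). Moreover, a graph of treewidth at most $t$ has no $K_{t+2}$ minor. Hence the three theorems give five exact thresholds.

\begin{corollary}\label{cor:table}
For all fixed $t$ and $d\ge15$, the complexity of \DSR parameterized by $k$ is as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
graph class & FPT & \WO-hard\\
\hline
treewidth at most $t$ & $t\le5$ & $t\ge6$\\
$K_t$-minor-free & $t\le7$ & $t\ge8$\\
$K_{t,d}$-minor-free & $t\le5$ & $t\ge6$\\
$K_{t,d}$-free & $t\le4$ & $t\ge5$\\
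$t$-degenerate & $t\le4$ & $t\ge5$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

Each row improves on both the algorithms and the structural bounds in the hardness result of~\cite{tape}, although we prove \WO-hardness and not \textsf{XL}-hardness. For an arbitrary graph $H$, the problem on $H$-minor-free graphs is tractable if $H$ is a minor of a fan, and hard if $H$ has treewidth at least $7$. We do not classify all the remaining graphs $H$.

\section{Preliminaries}

Graphs are finite, simple, and undirected. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. The set $U$ \emph{dominates} the vertices of $N[U]$. A graph is \emph{$K_{t,d}$-free} if it has no $K_{t,d}$ subgraph.

A \emph{configuration} is a multiset of $k$ vertices, the positions of the tokens. As in~\cite{tape}, several tokens may share a vertex. Two dominating configurations are \emph{equivalent} if one can be obtained from the other by slides through dominating configurations. Slides can be undone, so this is an equivalence relation. An instance $(G,I,J)$ of \DSR asks whether the dominating configurations $I$ and $J$ are equivalent.

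A problem is \emph{fixed-parameter tractable (FPT)} if it can be solved in time $f(k)\cdot n^{O(1)}$ for a computable function $f$. In \textsc{Multicolored Clique} we are given a graph with its vertices partitioned into $V_1,\dots,V_\kappa$, and we ask for a clique with one vertex in each part. This problem is \WO-hard parameterized by $\kappa$~\cite{book}.

A \emph{decomposition} of a vertex set $U$ of height $0$ consists of the single \emph{leaf} $U$. A decomposition of height at most $h\ge1$ is either a single leaf, or a \emph{separator} $Y\subseteq U$ together with a decomposition of height at most $h-1$ of each component of $G[U\setminus Y]$. Its \emph{width} is the largest size of a separator used in it.

\section{An algorithm for \DSR on fan-minor-free graphs}\label{sec:main}

This section proves \cref{thm:main}. Tokens never leave their component, so we assume that $G$ is connected. Given $X\subseteq V(G)$, the \emph{label} of a vertex $v$ is $\lambda(v)=N[v]\cap X$, and $\lambda(U)$ is the union of the labels in a set $U$. We say that $X$ \emph{guards} the instance if $G$ is connected, $X$ contains the vertices of $I$ and $J$, and
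\begin{equation}\label{eq:guard}
\parbox{0.85\textwidth}{in every configuration that dominates $X$, each vertex outside $X$ has a neighbor in $X$ that carries a token.}
\end{equation}
In particular, a configuration then dominates $G$ if and only if it dominates $X$. Thus $X$ is a domination core in the sense of~\cite{DK}. We obtain it by the usual branching for \textsc{Dominating Set} on sparse graphs~\cite{AG,TV}.

\begin{lemma}\label{lem:guard}
If $G$ is $K_{r,r}$-free, then we can compute in time $f(k,r)\cdot n^{O(1)}$ a set $X$ of size at most $f(k,r)$ that guards the instance, where $f$ is computable.
\end{lemma}

\begin{proof}
Let $m=k(r+1)$. We build a search tree whose nodes are vertex sets, with root $\emptyset$. Consider a node $S$. If $S$ leaves at most $m$ vertices undominated, then let $W_S$ be the set of these vertices, and call $S$ \emph{final}. Otherwise, let $W_S$ consist of any $m$ undominated vertices. In this case, if $|S|<k$, then $S$ has a child $S\cup\{v\}$ for each $v$ that dominates at least $r+1$ vertices of $W_S$. Each such $v$ has at least $r$ neighbors in $W_S$, and any $r$ vertices have fewer than $r$ common neighbors. So $S$ has at most $r\binom mr$ children. Let $X$ be the union of $I$, $J$, and all the sets $S$ and $W_S$.

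Let $D$ be a configuration that dominates $X$, and let $S$ be a largest node contained in $D$. Suppose that $S$ is not final. Then some $v\in D$ dominates at least $m/k=r+1$ vertices of $W_S$. As $v\notin S$, we have $|S|<k$, so $S\cup\{v\}$ is a larger node contained in $D$, a contradiction. Hence $S$ is final, and every vertex outside $X$ has a neighbor in $S\subseteq X$.
\end{proof}

From now on, $X$ guards the instance. Each of our reductions leaves $G[X]$ unchanged, keeps the graph connected, and gives each vertex outside $X$ the label of some old vertex outside $X$. So $X$ continues to guard: given a configuration of the new graph, we replace its vertices outside $X$ by old vertices with the same labels, and apply~\eqref{eq:guard}.

In a dominating configuration, the \emph{duty} of a token is the set of vertices of $X$ that no other token dominates. A token can slide to a neighboring vertex $w$ if and only if its duty is contained in $\lambda(w)$, and its own slides do not change its duty. A token is \emph{loose} if its duty has size at most $1$, and \emph{tight} otherwise.

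\begin{lemma}\label{lem:loose}
While the other tokens stay in place, a loose token can be moved to any vertex whose label contains its duty.
\end{lemma}

\begin{proof}
If the duty is empty, then the token follows any path. If the duty is $\{c\}$, then both the token and its destination are in $N[c]$, and the token travels through $c$.
\end{proof}

\begin{lemma}\label{lem:duty}
Let $p$ be a token on a vertex $v\notin X$ in a dominating configuration.
\begin{enumerate}
\item[(a)] If $|\lambda(v)|\le2$, then $p$ is loose.
\item[(b)] If $|\lambda(v)|=3$ and $p$ is tight both before and after a slide of another token, then this slide does not change the duty of $p$.
\item[(c)] If $p$ is tight and another tight token is on a vertex $u\notin X$, then $|\lambda(u)\cup\lambda(v)|\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:guard}, some $c\in\lambda(v)$ carries a token, so $c$ is not in the duty of any token outside $X$. This proves (a). It also proves (c), since the duties of distinct tokens are disjoint. In (b), the duty is $\lambda(v)\setminus\{c\}$ before the slide. Afterwards it is $\lambda(v)\setminus\{c'\}$, where $c'\in\lambda(v)$ carries a token. This token dominated $c'$ already before the slide. So $c'$ was not in the duty of $p$, and $c'=c$.
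\end{proof}

We use two rules, each applied to an edge $uv$ of $G-X$.
\begin{description}
\item[Rule 1.] If $\lambda(u)=\lambda(v)$, then contract $uv$.
\item[Rule 2.] If $|\lambda(u)|\le2$ and $uv$ is not a bridge of $G$, then delete $uv$.
\end{description}

\begin{lemma}\label{lem:rules}
Both rules yield equivalent instances. If Rule~2 does not apply, then we can find a set $Y_0\subseteq V(G)\setminus X$ of at most $2|X|$ vertices such that every non-isolated vertex of $G-X-Y_0$ has a label of size at least $3$.
\end{lemma}

\begin{proof}
In Rule~1, a token can always slide between $u$ and $v$, so the contraction changes nothing. In Rule~2, a token that slides along $uv$ is loose by \cref{lem:duty}(a). By \cref{lem:loose}, it can reach its destination in $G-uv$ as well.

Now suppose that Rule~2 does not apply, and consider the edges of $G-X$ that have an end with a label of size at most $2$. They are all bridges of $G$. After deleting them, each component contains a vertex of $X$, since every vertex outside $X$ has a neighbor in $X$. So there are fewer than $|X|$ such edges, and we let $Y_0$ be the set of their ends.
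\end{proof}

A set $R\subseteq V(G)\setminus X$ is \emph{simple} if $|\lambda(v)|\le3$ for all $v\in R$, or if $|\lambda(R)|\le4$. We will decompose $V(G)\setminus X$ into simple sets. For a vertex set $S$, an \emph{$S$-chain} of length $\ell$ is a sequence of $\ell$ disjoint connected vertex sets, each meeting $S$, in which consecutive sets are joined by an edge. The next lemma is a weak form of a theorem of Hodor, La, Micek, and Rambaud~\cite{HLMR} on rooted path minors. We include a proof because we need an algorithm.

\begin{lemma}\label{lem:chain}
If a graph has no $S$-chain of length $\ell$, then for each of its components we can compute in polynomial time a decomposition of width and height at most $\ell$ whose leaves avoid $S$.
\end{lemma}

\begin{proof}
Let $U$ be a connected vertex set and let $u\in U$. Suppose that $U$ contains no $S$-chain of length $j$ whose first set contains $u$. We construct a decomposition of $U$ of height at most $j-1$, by induction on $j$. Taking $j=\ell$ then proves the lemma.

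If $U$ avoids $S$, then $U$ is a leaf; this is always the case when $j=1$. Otherwise, let $Q$ be a path in $U$ from $u$ to a vertex of $S$. Suppose that $U$ contains $\ell$ disjoint paths from $S$ to $Q$, each meeting $Q$ only in its last vertex. Cutting $Q$ into $\ell$ subpaths, one for each of these paths, gives an $S$-chain of length $\ell$, a contradiction. By Menger's theorem, we can therefore find a set $Y\subseteq U$ of fewer than $\ell$ vertices that meets all paths from $S$ to $Q$ in $U$. We use $Y$ as the separator.

Let $U'$ be a component of $U\setminus Y$. If $U'$ avoids $S$, then it is a leaf. Otherwise $U'$ is disjoint from $Q$. Take a shortest path $P$ in $U$ from $Q$ to $U'$, and let $u'$ be its end in $U'$. Any $S$-chain in $U'$ whose first set contains $u'$ can be extended at the front by $V(Q)\cup V(P-u')$. So no such chain has length $j-1$, and we apply the induction hypothesis to $U'$ and $u'$.
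\end{proof}

\begin{lemma}\label{lem:decomposition}
Suppose that $G$ is $F_d$-minor-free and that neither rule applies. Let $\ell=d|X|^5$. We can compute in polynomial time a decomposition of $V(G)\setminus X$ of width at most $3\ell$ and height at most $\ell+1$ whose leaves are simple.
\end{lemma}

\begin{proof}
The first separator is the set $Y_0$ of \cref{lem:rules}. Let $G_0=G-X-Y_0$. The ends of an edge $uv$ of $G_0$ have distinct labels of size at least $3$, so $|\lambda(\{u,v\})|\ge4$. Call a connected set $U$ of at most three vertices of $G_0$ \emph{rich} if $|\lambda(U)|\ge5$. If a connected set $R$ of $G_0$ contains no rich set, then $|\lambda(R)|\le4$. This is clear if $|R|=1$. Otherwise, $\lambda(\{u,v\})$ has size exactly $4$ for each edge $uv$ in $R$, and it is the same set for any two edges with a common end.

Take a maximal family of disjoint rich sets in $G_0$, contract each of them to a vertex, and let $S$ be the set of resulting vertices. Suppose that there is an $S$-chain of length $\ell$. Each of its sets has five neighbors in $X$, so $d$ of them are adjacent to the same five vertices of $X$. Extending these $d$ sets along the chain gives an $F_d$ minor of $G$, a contradiction.

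So we may apply \cref{lem:chain}. Undoing the contractions at most triples the size of each separator. The leaves avoid all sets in our family, so by maximality they contain no rich set. Hence they are simple.
\end{proof}

We now reduce the size of a simple set $R$. The \emph{type} of $v\in R$ is $\tau(v)=N(v)\setminus R$; it determines $\lambda(v)$. For each family $\Delta$ of subsets of $\lambda(R)$, we define a graph $\Gamma_\Delta$. Its nodes are the pairs $(v,\delta)$ with $v\in R$, $\delta\in\Delta$, and $\delta\subseteq\lambda(v)$. Such a node stands for a token on $v$ with duty $\delta$. There are two kinds of edges:
\begin{itemize}
\item a \emph{sliding edge} joins $(u,\delta)$ and $(v,\delta)$ whenever $uv\in E(G)$;
\item a \emph{waiting edge} joins $(v,\delta)$ and $(v,\delta')$ whenever $|\lambda(v)|=4$.
\end{itemize}
Let $\sigma_\Delta(v,\delta)$ be the set of all pairs $(\tau(w),\delta')$ such that $(w,\delta')$ is in the component of $(v,\delta)$. The \emph{profile} of $v$ consists of $\tau(v)$ and the function $(\Delta,\delta)\mapsto\sigma_\Delta(v,\delta)$. The number of possible profiles is bounded by a computable function of $|N(R)|$, and the profiles can be computed in time $f(|N(R)|)\cdot n^{O(1)}$.

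Let $G'$ be obtained from $G$ by identifying all vertices of $R$ with the same profile, and deleting loops and parallel edges.

\begin{theorem}\label{thm:equivalence}
If $R$ is simple, then the instances $(G,I,J)$ and $(G',I,J)$ are equivalent.
\end{theorem}

\begin{proof}
The identification preserves labels, so a sequence of slides in $G$ gives one in $G'$. For the converse, let $I=D_0,D_1,\dots,D_z=J$ be a sequence of slides in $G'$. We give the tokens names, and \emph{slide $j$} is the one from $D_{j-1}$ to $D_j$. A configuration of $G$ is \emph{reachable} if it is equivalent to $I$.

Let $R'$ be the image of $R$ in $G'$. We view its vertices as \emph{classes} of vertices of $R$. A class inherits the type, the label, and the sets $\sigma_\Delta(\cdot,\delta)$ of its members. A \emph{lift} of $D_j$ is obtained by putting each token that is on a class onto some vertex of $R$ of the same type, and leaving the other tokens where they are. A lift is dominating, and each token has the same duty in it as in $D_j$. The only lift of $D_0$ is $I$ and the only lift of $D_z$ is $J$. A slide is \emph{critical} if it moves a tight token from one class to another. We use two facts.
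\begin{enumerate}
\item[(A)] If slide $j$ is not critical, then a lift of $D_{j-1}$ and a lift of $D_j$ that differ only in the position of the sliding token are equivalent.
\item[(B)] If $C$ and $C'$ are adjacent classes and $\delta\in\Delta$ is contained in both of their labels, then $\sigma_\Delta(C,\delta)=\sigma_\Delta(C',\delta)$.
\end{enumerate}
For (A), if the token moves within $R'$, then it is loose and we apply \cref{lem:loose}. Otherwise its two positions are adjacent in $G$, by the definition of types. For (B), some member of $C$ is adjacent to some member of $C'$, and this gives a sliding edge.

\medskip
\noindent\emph{Case 1: all labels in $R$ have size at most $3$.}
There are no waiting edges. Write $\sigma(v,\delta)$ for $\sigma_{\{\delta\}}(v,\delta)$. Call a lift \emph{faithful} if every tight token on a class $C$, with duty $\delta$, is put on a vertex $w$ with $\sigma(w,\delta)=\sigma(C,\delta)$. We show by induction on $j$ that every faithful lift $D$ of $D_j$ is reachable. This is clear for $j=0$.

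Let $j\ge1$. By \cref{lem:loose}, we may assume that every loose token of $D$ on $R$ is on a member of its class. Let $p$ be the token moved by slide $j$, and consider another token on $R'$ that is tight in $D_{j-1}$. Either it is loose in $D_j$, or by \cref{lem:duty} it has the same duty in $D_j$. In both cases, its position in $D$ is allowed in a faithful lift of $D_{j-1}$.

If slide $j$ is not critical, then we obtain a faithful lift of $D_{j-1}$ by moving $p$ back, to a member of its previous class if it was on $R'$. We are then done by (A). Otherwise $p$ slides from a class $C$ to a class $C'$ with duty $\delta$. Let $w$ be its position in $D$. By (B),
\[
(\tau(C),\delta)\in\sigma(C,\delta)=\sigma(C',\delta)=\sigma(w,\delta).
\]
So the component of $(w,\delta)$ contains a node $(w',\delta)$ with $\tau(w')=\tau(C)$. The token $p$ can slide from $w$ to $w'$ through vertices whose labels contain $\delta$, and the result is a faithful lift of $D_{j-1}$.

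\medskip
\noindent\emph{Case 2: some label in $R$ has size $4$.}
Call a vertex or class \emph{full} if its label has size $4$, that is, if its label is $\lambda(R)$. By \cref{lem:duty}(c), at most one token on $R$ in $G$, or on $R'$ in $G'$, is tight. Call a lift \emph{exact} if every token on a class is put on a member of that class. We show by induction on $j$ that every exact lift $D$ of $D_j$ is reachable. This is clear for $j=0$, and it follows from (A) if slide $j$ is not critical.

So let slide $j$ be a critical slide of a token $p$. Let $i$ be smallest such that $p$ is tight and on $R'$ in all of $D_i,\dots,D_j$. Then $1\le i<j$. For $i\le s\le j$, let $C_s$ and $\delta_s$ be the class and the duty of $p$ in $D_s$. Let $E_s$ be the positions of the other tokens in some exact lift of $D_s$, where $E_j$ is taken from $D$. We write $E_s+w$ for the configuration that has $p$ on $w$ in addition. We claim the following.
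\begin{enumerate}
\item[(C)] If $w\in R$ and $\tau(w)=\tau(C_i)$, then $E_i+w$ is reachable.
\item[(D)] If $i<s\le j$, $w\in R$, and $\delta_{s-1}\cup\delta_s\subseteq\lambda(w)$, then $E_{s-1}+w$ and $E_s+w$ are equivalent.
\end{enumerate}
For (C), note that slide $i$ is not critical. A critical slide of $p$ would contradict the choice of $i$, and a critical slide of another token would leave two tight tokens on $R'$ in $D_i$. By (A), the lift $E_i+w$ is equivalent to a lift of $D_{i-1}$ that is exact except possibly for $p$. In $D_{i-1}$, the token $p$ is either outside $R'$ or loose. So by \cref{lem:loose} we can make this lift exact, and it is then reachable by induction.

For (D), both configurations are dominating, and $p$ is tight in both. Hence all other tokens on $R$ are loose, and can be moved freely among the members of their classes. If slide $s$ moves $p$, then nothing more is needed. If it moves another token that starts on $R'$, then we apply \cref{lem:loose} to that token. Otherwise the slide can be copied in $G$.

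Let $\Delta=\{\delta_i,\dots,\delta_j\}$. The set $\sigma_\Delta(C_s,\delta_s)$ does not depend on $s$. When $p$ slides, this follows from (B). When another token slides and changes the duty of $p$, the class of $p$ is full by \cref{lem:duty}, and it follows from a waiting edge.

Let $v\in C_j$ be the position of $p$ in $D$, and let $K$ be the component of $(v,\delta_j)$ in $\Gamma_\Delta$. By the previous paragraph, for each $s$ the component $K$ contains a node $(w_s,\delta_s)$ with $\tau(w_s)=\tau(C_s)$. Call a node $(u,\delta)$ \emph{good} if $E_s+u$ is reachable for every $s$ with $\delta_s=\delta$. Goodness clearly passes along sliding edges. It also passes along waiting edges: if $u$ is full, then by (D) all the configurations $E_s+u$ are equivalent. So it suffices to find one good node in $K$, for then $(v,\delta_j)$ is good and $D=E_j+v$ is reachable.

Suppose that $K$ has no node with a full vertex. Then no class $C_s$ is full, so all the duties $\delta_s$ are equal, and $(w_i,\delta_i)$ is good by (C) and (D). Otherwise, take a shortest path in $K$ from $(w_i,\delta_i)$ to a node whose vertex $u$ is full. It uses only sliding edges, so $E_i+u$ is reachable by (C). Now $(u,\delta_i)$ is good by (D).

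\medskip
In both cases, taking $j=z$ shows that $J$ is reachable.
\end{proof}

\begin{lemma}\label{lem:size}
Given a decomposition of $V(G)\setminus X$ of width at most $w$ and height at most $h$ whose leaves are simple, we can decide the instance in time $f(k,|X|,w,h)\cdot n^{O(1)}$, where $f$ is computable.
\end{lemma}

\begin{proof}
Each set $U$ that occurs in the decomposition satisfies $|N(U)|\le|X|+wh$. Working up from the leaves, we replace each such $U$ by a set whose size is bounded by a computable function of $|X|$, $w$, and $h$, without changing the graph outside $U$. For a leaf, we apply \cref{thm:equivalence}.

Now let $U$ have separator $Y$, and suppose that the components of $G[U\setminus Y]$ have been replaced by sets of bounded size. All their neighbors lie in $N(U)\cup Y$. Suppose that two of these sets, $U_1$ and $U_2$, admit an isomorphism from $G[U_2]$ to $G[U_1]$ that preserves neighborhoods in $N(U)\cup Y$. We extend it by the identity to a map from $G$ onto $G-U_2$. This map preserves edges and labels, and tokens may share vertices. So it turns any sequence of slides from $I$ to $J$ into one that avoids $U_2$, and we may delete $U_2$. When no such pair is left, the number of sets is bounded as well.

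In the end the whole graph has bounded size, and we search through all its configurations.
\end{proof}

An $F_d$-minor-free graph is $K_{d+5,d+5}$-free, because this biclique has a $K_{d+5}$ minor. So we can compute $X$ by \cref{lem:guard}. We then apply Rules~1 and~2 as long as possible, which yields a minor of $G$. \Cref{lem:decomposition,lem:size} now give \cref{thm:main}.

\section{An algorithm for \DSR on $K_{4,d}$-free and $4$-degenerate graphs}

Outside minor-closed classes we cannot contract edges, but counting now replaces \cref{lem:decomposition}. We keep the notation of \cref{sec:main}, and call a vertex outside $X$ \emph{big} if its label has size at least $4$. A set outside $X$ with no big vertex is simple.

\begin{proof}[Proof of \cref{thm:subgraph}]
Both classes exclude a biclique (a $4$-degenerate graph is $K_{5,5}$-free), so we can compute $X$ by \cref{lem:guard}. It remains to find a decomposition to which \cref{lem:size} applies.

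If $G$ is $K_{4,d}$-free, then it has at most $(d-1)\binom{|X|}{4}$ big vertices. We use them as the only separator.

If $G$ is $4$-degenerate, then we apply Rule~2 as long as possible, and take the set $Y_0$ of \cref{lem:rules} as the first separator. Let $U$ be a component of $G-X-Y_0$ with at least two vertices, and let $b$ be its number of big vertices. All labels in $U$ have size at least $3$. Counting the edges of $G[U\cup X]$ gives
\[
(|U|-1)+3|U|+b\le4(|U|+|X|),
\]
so $b\le4|X|+1$. This bound also holds when $|U|=1$. We use the big vertices of each component as its separator.
\end{proof}

\section{Hardness of \DSR on sparse graphs}

In this section we prove \cref{thm:hard}. Both parts use the same way of moving tokens in step. As in Wrochna's work on recoloring~\cite{Wrochna}, it relies on the tokens winding around the cycles of a small graph.

Let $\Theta$ be the graph on the \emph{colors} $0,1,2,3$ with the five edges $01$, $12$, $20$, $03$, and $32$. A \emph{tape} is a connected graph whose vertices, called \emph{cells}, are colored so that adjacent cells have colors that are adjacent in $\Theta$. Each tape has a \emph{start} cell and an \emph{end} cell of color $0$, which may coincide.

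Fix tapes $T_1,\dots,T_m$, where $m\ge2$. A \emph{state} consists of one cell from each tape, all of the same color. A \emph{step} leads from a state $(v_1,\dots,v_m)$ to a state $(v'_1,\dots,v'_m)$ if there is an edge $e$ of $\Theta$ such that, for every $i$, some $v_i$-$v'_i$ path in $T_i$ uses only the two colors of $e$. The tapes are \emph{solvable} if a sequence of steps leads from the start cells to the end cells.

We construct a graph $G$ as follows. The \emph{hub} is a clique with a vertex $h_e$ for each of the five edges $e$ of $\Theta$. Let $\hat T_i$ be obtained by subdividing each edge of $T_i$ once. The \emph{color set} of a cell consists of its color, and the color set of a subdivision vertex consists of the colors of its two neighbors. For each $i$, we add $\hat T_i$ to the graph, together with
\begin{itemize}
\item four \emph{letters} $a_i^0,\dots,a_i^3$, where $a_i^c$ is adjacent to each $h_e$ with $c\in e$, and to each vertex of $\hat T_i$ whose color set does not contain $c$;
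\item a vertex $x_i$ that is adjacent to all of $\hat T_i$ and to two new pendant vertices.
\end{itemize}
Let $A_i=\{a_i^0,a_i^1,a_i^2,a_i^3,x_i\}$, so that $N(\hat T_i)\subseteq A_i$. Let $k=2m+1$. The configuration $I$ consists of $h_{01}$, all vertices $x_i$, and all start cells. We define $J$ in the same way with the end cells.

\begin{lemma}\label{lem:step}
The configurations $I$ and $J$ are equivalent if and only if the tapes are solvable.
\end{lemma}

\begin{proof}
Call a configuration \emph{standard} if it has one token on each $x_i$, one on each $\hat T_i$, and one on some $h_e$. It is dominating if and only if it dominates the letters, that is, if and only if the color set of each token on a tape is contained in $e$.

A slide from a standard dominating configuration leads to a standard configuration. The token on $x_i$ cannot move, since one of the two pendant vertices would become undominated. The token on $\hat T_i$ is the only one that dominates the two letters $a_i^c$ with $c\notin e$, and no vertex of $A_i$ dominates both. The token on the hub is the only one that dominates some letter of each tape, and $m\ge2$, so it cannot move to a letter.

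While the hub token is on $h_e$, the tokens on the tapes can move along exactly those paths that use only the colors of $e$. The hub token can slide from $h_e$ to $h_{e'}$ if and only if all color sets are contained in $e\cap e'$. This means that the tokens on the tapes form a state whose color is in $e\cap e'$. So the slides between consecutive moves of the hub token form a step, and every step can be carried out in this way.
\end{proof}

The graph $G$ is always $5$-degenerate. To see this, delete in turn the pendant vertices, the subdivision vertices, the cells, the vertices $x_i$, the letters, and the hub.

Let $P_1,\dots,P_L$ be nonempty subsets of $\{1,3\}$. The \emph{track} with this \emph{pattern} consists of $L$ blocks. Block $b$ has a cell $u_b$ of color $0$, a cell $z_b$ of color $2$, and, for each $c\in P_b$, a cell of color $c$ adjacent to both $u_b$ and $z_b$. These cells have \emph{heights} $3b-3$, $3b-1$, and $3b-2$, respectively. For $b<L$, the cell $z_b$ is adjacent to $u_{b+1}$. In a \emph{closed track}, $z_L$ is also adjacent to $u_1$, and heights are taken modulo $3L$.

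On a path that uses only two colors, all cells of the same color have the same height. Hence a step changes the height by $-1$, $0$, or $1$, and this amount depends only on the colors of the two states. In particular, it is the same on all tracks.

Both reductions start from an instance of \textsc{Multicolored Clique} with parts $V_1,\dots,V_\kappa$, where $\kappa\ge2$. We may assume that every two parts are joined by an edge. We use one tape $T_{\alpha\beta}$ for each pair $\alpha<\beta$ and one more tape $T^*$, so $k=\kappa(\kappa-1)+3$.

\begin{proof}[Proof of \cref{thm:hard}(a)]
Give the vertices distinct \emph{codes} in $\{1,3\}^q$, where $q\ge1$, and let $L=\kappa q+1$. We divide the first $\kappa q$ positions of a pattern into $\kappa$ segments of length $q$. For each edge $vw$ with $v\in V_\alpha$ and $w\in V_\beta$, take the track whose pattern spells the code of $v$ in segment $\alpha$, spells the code of $w$ in segment $\beta$, and is $\{1,3\}$ at all other positions. The tape $T_{\alpha\beta}$ is obtained by identifying the cells $u_1$ of these tracks, and the resulting cell is both its start and its end.

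For $T^*$, take two tracks whose patterns are $\{1,3\}$ at the first $L-1$ positions, and $\{1\}$ and $\{3\}$, respectively, at the last. Identify their cells $z_L$. The start is $u_1$ in the first track, and the end is $u_1$ in the second.

Suppose that there is a multicolored clique. On each $T_{\alpha\beta}$ we use the track of its edge. We climb to height $3L-1$, following the codes of the clique and using color $1$ in the last block. We then descend, using color $3$ in the last block. This solves the tapes.

Conversely, suppose that the tapes are solvable. In each state of a solution, all cells have the same height. On $T^*$ we must pass through $z_L$, so some state has height at least $3L-2$. Consider the states from the first such state back to the last earlier state of height $1$. No step between them visits height $0$, so on each $T_{\alpha\beta}$ they stay in a single track. For each $b$, one of these states has height $3b-2$, and its color belongs to position $b$ of the patterns of all these tracks. So the corresponding edges agree on their ends in every part, and they form a clique.

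It remains to bound the treewidth. We start with the hub as a bag. For each tape $T_i$, we attach to it a path of three bags (omitting the index $i$ on the letters):
\begin{gather*}
\{h_{01},h_{12},h_{20},h_{03},h_{32},a^0,a^1\},\qquad
\{h_{12},h_{20},h_{03},h_{32},a^0,a^1,a^2\},\\
\{h_{03},h_{32},a^0,a^1,a^2,a^3\}.
\end{gather*}
These cover all edges between the hub and the letters. If we replace each cell of color $1$ or $3$ by an edge between its two neighbors, and merge parallel edges, then $T_i$ becomes a tree. To the third bag we attach a tree decomposition of this tree, with a bag $\{u,z\}\cup A_i$ for each edge $uz$. For each cell $y$ of color $c\in\{1,3\}$ with neighbors $u$ and $z$, we attach the bag $\{y,u,z\}\cup(A_i\setminus\{a_i^c\})$ to the bag of $uz$. Each subdivision vertex or pendant vertex now has at most five neighbors, all in a common bag, so it can be added in a new bag. Every bag has at most seven vertices.
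\end{proof}

The tapes above branch at their start cells, which creates large $K_{6,d}$ minors. To avoid this, we select vertices by the Chinese remainder theorem, as Stockmeyer and Meyer did for unary automata~\cite{SM}.

\begin{proof}[Proof of \cref{thm:hard}(b)]
Choose distinct primes $n_1,\dots,n_\kappa$ with $n_\alpha\ge|V_\alpha|$. By Bertrand's postulate, we may take them to be at most $2^\kappa$ times the number of vertices. Identify $V_\alpha$ with a set of residues modulo $n_\alpha$. The tape $T_{\alpha\beta}$ is a closed track with $n_\alpha n_\beta$ blocks, whose start and end is $u_1$. We let $P_b=\{1,3\}$ if the residues of $b$ modulo $n_\alpha$ and $n_\beta$ are adjacent vertices of $V_\alpha$ and $V_\beta$, and we let $P_b=\{1\}$ otherwise.

The tape $T^*$ consists of two triangles, each with colors $0,1,2$, and one cell of color $3$. This cell is adjacent to the cell of color $0$ in the first triangle and to the cell of color $2$ in the second. The start and the end are the cells of color $0$ in the first and the second triangle.

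Suppose that there is a multicolored clique, and let $b\ge1$ have its vertices as residues. We advance to height $3b-1$, using color $3$ for the $b$th block that we traverse and color $1$ before. On $T^*$, this takes us to the second triangle. We then return to height $0$ using only color $1$. Conversely, for each state of a solution there is an integer $h$ such that the height on every $T_{\alpha\beta}$ is $h$ modulo $3n_\alpha n_\beta$. No path in $T^*$ with only two colors joins the two triangles, so some state has color $3$. For this state, $h=3b-2$ for an integer $b$, and the residues of $b$ form a clique.

Next, we show that $G$ is $K_{5,8}$-free. Only the vertices in the hub and in the sets $A_i$ can have degree more than $7$. A vertex outside the hub has at most four neighbors of this kind. So five such vertices have at most five common neighbors.

Finally, suppose that $G$ has a $K_{6,15}$ minor. Call the six branch sets on one side \emph{large} and the other fifteen \emph{small}. Some large set avoids the hub, so it lies in a single component of the rest of the graph, say the one containing $\hat T_i$. At least ten small sets avoid the hub, so they lie in this component too. At least five of them also avoid $A_i$. They are not pendant vertices, so they lie in $\hat T_i$. Some large set $B$ avoids $A_i$. Being adjacent to these small sets, $B$ also lies in $\hat T_i$.

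The cells of colors $0$ and $2$ can be arranged in a cyclic order such that $\hat T_i$ is a union of internally disjoint paths, called \emph{strands}, with at most two strands joining each pair of consecutive cells. This holds for $T^*$ as well. The interior of a strand has at most three vertices, and it has at most four neighbors in $A_i$. The cells of colors $0$ and $2$ in $B$ form an interval of the cyclic order. This interval is nonempty, since $B$ has at least five neighbors in $\hat T_i$. At most four strands have exactly one end in $B$, and each of them contributes one neighbor of $B$. So one of our five small sets meets, and hence lies in, the interior $Q$ of a strand with both ends in $B$.

Each of the other five large sets contains a neighbor of this small set, and so meets $Q\cup(N(Q)\cap A_i)$. None of them is contained in $Q$, since a subset of $Q$ has fewer than fifteen neighbors. Therefore each of them contains a vertex of $N(Q)\cap A_i$. There are at most four such vertices, a contradiction.
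\end{proof}

In both reductions no two tokens ever share a vertex. So \cref{thm:hard} also holds if sharing is forbidden.

\end{document}
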